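# FILTER STABILITY REGARDLESS OF THE OBSERVATIONS: THE OPTIMAL RATE AND AN EXACT CRITERION

Claude

*Autonomous unpublished manuscript*

Chigansky and Liptser showed that the nonlinear filter forgets its initial condition exponentially fast, whatever the observations, if the transition density of the signal is bounded and its row minima have a positive stationary mean. We find the best possible rate under their assumptions; it is more than twice theirs. We then remove both assumptions. We give a necessary and sufficient condition on the signal for stability under all observation schemes, feedback being allowed, and another one for stability under a given memoryless channel. If the signal is geometrically ergodic, stability is exponential in both cases.

**1. Introduction and the main results.** We ask when, and how fast, a filter forgets its initial condition if nothing is assumed about the observations. The signal $(X_n)_{n\ge0}$ is a Markov chain on a Borel set $\mathbb S\subseteq\mathbb R^d$ with transition kernel

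$$K(x;dy)=\lambda(x,y)\psi(dy),$$

where $\psi$ is $\sigma$-finite. It has an invariant distribution $M(dx)=m(x)\psi(dx)$ with $m>0$, and it is ergodic: $\|K^n(x;\cdot)-M\|\to0$ for every $x$. Here $\|\cdot\|$ is the total variation norm, so singular probability measures are at distance 2. We write $\mu\langle g\rangle=\int g\,d\mu$.

The observations $Y_n\in\mathbb R^p$ generate the $\sigma$-algebras $\mathcal Y_n=\sigma(Y_1,\dots,Y_n)$. Given $X_{[0,n-1]}$ and $\mathcal Y_{n-1}$, the state $X_n$ has law $K(X_{n-1};\cdot)$, and

$$P(Y_n\in dy\mid X_{[0,n]},\mathcal Y_{n-1})=\Gamma_n(X_n,Y_1,\dots,Y_{n-1};dy).$$

We call the sequence of kernels $(\Gamma_n)$ an *observation scheme*. Thus the sensor may be tuned to earlier measurements, and it need not have a density. The classical case $\Gamma_n=\Gamma(X_n;dy)$ is called a *memoryless channel*.

Let $P^\nu$ be the law of the model when $X_0$ has distribution $\nu$, and let $\pi_n^\nu=P^\nu(X_n\in\cdot\mid\mathcal Y_n)$. If $\nu\ll\beta$, then $\pi_n^\beta$ is defined $P^\nu$-a.s.; it is the filter started from the wrong prior $\beta$. The filter is *stable* if

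$$\lim_{n\to\infty}E^\nu|\pi_n^\nu\langle g\rangle-\pi_n^\beta\langle g\rangle|=0\tag{1.1}$$

for all $\nu\ll\beta$ and all bounded measurable $g$.

An example of Kaijser [7] shows that ergodicity does not imply (1.1). Atar and Zeitouni [1] and Del Moral and Guionnet [5] obtained exponential stability for every channel under the mixing condition $0<\lambda_*\le\lambda(x,y)\le\lambda^*$. Chigansky and Liptser [3] replaced $\lambda_*$ by

$$\lambda_\diamond=\int_{\mathbb S}\operatorname*{ess\,inf}_y\lambda(x,y)\,M(dx).$$

For memoryless channels with a density, and priors with densities, that of $\beta$ being bounded below, they proved

$$\limsup_{n\to\infty}\frac1n\log\|\pi_n^\nu-\pi_n^\beta\|\le-\frac{\lambda_\diamond}{\lambda^*}\qquad P^\nu\text{-a.s.}\tag{1.2}$$

A different condition on the signal alone is due to McDonald and Yüksel [12]: the overlaps $\int\lambda(x,y)\wedge\lambda(x',y)\,\psi(dy)$ must have an infimum greater than $1/2$.

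Other results involve the channel. Van Handel proved stability, without a rate, for ergodic signals and strictly positive observation densities [19], and for observable models [18]. Exponential rates on noncompact spaces are known under local minorization and further conditions on the likelihood [6, 9, 11]. For finite or countable $\mathbb S$ and a given channel, exact criteria for stability are in [4], which builds on [10]. See [13] for recent work on finite models.

Our first result determines the optimal form of (1.2).

THEOREM 1.1. *Assume $\lambda_\diamond>0$ and $\lambda\le\lambda^*<\infty$. Then, for every observation scheme and all $\nu\ll\beta$,*

$$\limsup_{n\to\infty}\frac1n\log\|\pi_n^\nu-\pi_n^\beta\|\le\log\frac{\lambda^*-\lambda_\diamond}{\lambda^*+\lambda_\diamond}\qquad P^\nu\text{-a.s.}\tag{1.3}$$

*Equality is attained for every value of $\lambda_\diamond/\lambda^*$ in $(0,1)$.*

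REMARK 1.1. The right-hand side of (1.3) is less than $-2\lambda_\diamond/\lambda^*$. With $\lambda_*$ in place of $\lambda_\diamond$, it is the rate given by Birkhoff's contraction coefficient in the mixing case [1].

We now drop both assumptions of Theorem 1.1. The problem of finding conditions on the signal which give stability regardless of the observations is singled out in [17]. A *separating sequence* for $K$ is a sequence $(\mu_n,\nu_n)_{n\ge0}$ of random probability measures on $\mathbb S$, with $\mu_0,\nu_0$ nonrandom, such that a.s., for every $n\ge0$,

$$E(\mu_{n+1}\mid\mathcal H_n)=\mu_nK,\qquad E(\nu_{n+1}\mid\mathcal H_n)=\nu_nK,\qquad\mu_nK\perp\nu_nK.\tag{1.4}$$

Here $(\mathcal H_n)$ is the natural filtration of the sequence. For instance, a Markov coupling of two copies of the signal with $K(X_n;\cdot)\perp K(X_n';\cdot)$ at all times gives the separating sequence $(\delta_{X_n},\delta_{X_n'})$.

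THEOREM 1.2. *The following are equivalent:*

(i) *the filter is stable for every observation scheme;*

(ii) *$K$ has no separating sequence;*

(iii) *for all $\nu\ll\beta$, $E^\nu\|\pi_n^\nu-\pi_n^\beta\|\to0$ uniformly over all schemes.*

For a given scheme, call two priors $\mu,\nu$ *twins* if the observation process has the same law under $P^\mu$ and $P^\nu$, while $\pi_n^\mu\perp\pi_n^\nu$ a.s. for every $n\ge1$. Kaijser's example has twins. The next theorem says that this is the only way in which stability can fail.

THEOREM 1.3. *For a given memoryless channel the following are equivalent:*

(i) *the filter is stable;*

(ii) *there are no twins;*

(iii) *$E^\nu\|\pi_n^\nu-\pi_n^\beta\|\to0$ for all $\nu\ll\beta$.*

The signal is *geometrically ergodic* if there are $V:\mathbb S\to[1,\infty]$ with $M\langle V\rangle<\infty$, and constants $C_0<\infty$, $\rho_0<1$, such that

$$|K^ng(x)-M\langle g\rangle|\le C_0V(x)\rho_0^n\qquad\text{whenever }|g|\le V.\tag{1.5}$$

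This is equivalent to exponential decay of $\|K^n(x;\cdot)-M\|$ for $M$-a.e. $x$ ([15], Proposition 2.1).

THEOREM 1.4. *Assume (1.5), and let the equivalent conditions of Theorem 1.2, or those of Theorem 1.3, hold. Then there are $C<\infty$ and $\rho<1$ such that*

$$E^\nu\|\pi_n^\nu-\pi_n^\beta\|\le cC\beta\langle V\rangle\rho^n\qquad\text{whenever }\nu\le c\beta,\tag{1.6}$$

*and, whenever $\nu\ll\beta$ and $\nu\langle V\rangle+\beta\langle V\rangle<\infty$,*

$$\limsup_{n\to\infty}\frac1n\log\|\pi_n^\nu-\pi_n^\beta\|\le\log\rho\qquad P^\nu\text{-a.s.}\tag{1.7}$$

*In the case of Theorem 1.2, the same $C$ and $\rho$ serve all schemes.*

REMARK 1.2. For constant observations, $\nu=\delta_x$ and $\beta=(\delta_x+M)/2$, we have $\|\pi_n^\nu-\pi_n^\beta\|=\frac12\|K^n(x;\cdot)-M\|$. So geometric ergodicity is necessary. The filter is therefore stable, with the exponential rate (1.7), under every scheme *if and only if* the signal is geometrically ergodic and has no separating sequence.

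The criteria are often easy to check.

COROLLARY 1.1. *Suppose there are Borel sets $A,A'$ such that*

$$M(A)+M(A')>1\quad\text{and}\quad K(x;\cdot)\not\perp K(x';\cdot)\ \text{ for all }x\in A,\ x'\in A'.\tag{1.8}$$

*Then the filter is stable for every scheme. Under (1.5), it satisfies (1.6) and (1.7) with constants independent of the scheme.*

Condition (1.8) covers $\lambda_\diamond>0$ with no upper bound on $\lambda$: take $A=\{x:\operatorname{ess\,inf}_y\lambda(x,y)>0\}$ and $A'=\mathbb S$. With $A=A'=\mathbb S$, it covers the condition of [12] and every strictly positive $\lambda$. For example, a stable Gaussian autoregression of order one is exponentially forgotten by its filter, at a rate independent of the way it is observed.

COROLLARY 1.2. *Assume (1.5). Let the channel be memoryless, and suppose that either $\Gamma(x;dy)=\gamma(x,y)\theta(dy)$ with $\gamma>0$ and $\theta$ $\sigma$-finite, or distinct laws of $X_1$ give distinct laws of the observations. Then (1.6) and (1.7) hold.*

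This adds an exponential rate to the qualitative results of [19] and [18], for geometrically ergodic signals with a transition density.

As in [3], the proof of Theorem 1.1 follows the backward conditional expectation of the likelihood ratio. Instead of its oscillation, we contract the geometric mean of the distances from its mean to its two bounds (Section 3). The other theorems rest on an alternative. Either, given the observations, the ends of a long block of the signal are almost independent, or they are not. In the first case the conditional signal regenerates in most blocks, so two copies of it must regenerate together (Section 4). In the second case a compactness argument produces twins (Section 5).

Regeneration by a rank one minorant is the classical technique of [14], and two conditional copies are coupled in [6, 9, 19]. Section 5 is related in spirit to the zero-two law in [19] and to the invariance principle in [13].

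**2. Preliminaries.** We use the Markov property in the following form: $X_{[0,k]}$ is conditionally independent of $(X_j,Y_j)_{j>k}$ given $(X_k,\mathcal Y_k)$, and also given $(X_{k+1},\mathcal Y_k)$.

2.1. *Conditional dependence.* For random elements $U,W$ and a $\sigma$-algebra $\mathcal G$, set

$$J(U;W\mid\mathcal G)=E\|P(W\in\cdot\mid U,\mathcal G)-P(W\in\cdot\mid\mathcal G)\|.$$

This is a conditional absolute regularity coefficient (compare [16]). It is the mean distance between the conditional joint law and the product of its marginals, so it is symmetric in $U,W$. The triangle inequality and convexity of the norm give:

(J1) $J(U;W'\mid\mathcal G)\le J(U;W\mid\mathcal G)$ if $U$ and $W'$ are independent given $(W,\mathcal G)$;

(J2) $J(U;W\mid Z,\mathcal G)\le2J(U;(W,Z)\mid\mathcal G)$;

(J3) $J(U;W\mid\mathcal G)\le J(Z;W\mid\mathcal G)+J(U;W\mid Z,\mathcal G)$ if $Z$ is a function of $U$.

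We write $J_n^\beta$ for $J(X_0;X_n\mid\mathcal Y_n)$ computed under $P^\beta$.

2.2. *Change of the prior.* Let $f=d\nu/d\beta$ and

$$u_n=E^\beta(f(X_0)\mid X_n,\mathcal Y_n),\qquad v_n=E^\beta(f(X_0)\mid\mathcal Y_n).$$

Since $dP^\nu/dP^\beta=f(X_0)$, the Bayes formula gives $v_n\pi_n^\nu\langle g\rangle=E^\beta(u_ng(X_n)\mid\mathcal Y_n)$. Hence, as in [3],

$$v_n\|\pi_n^\nu-\pi_n^\beta\|=E^\beta(|u_n-v_n|\mid\mathcal Y_n).\tag{2.1}$$

The martingale $v_n$ converges to the likelihood ratio of the whole observation process, which is positive $P^\nu$-a.s. Taking expectations in (2.1) and truncating $f$, we get, for every $c>0$,

$$E^\nu\|\pi_n^\nu-\pi_n^\beta\|=E^\beta|u_n-v_n|\le cJ_n^\beta+2\beta\langle(f-c)^+\rangle.\tag{2.2}$$

REMARK 2.1. It suffices to prove (1.3) and (1.7) when $\nu\le2\beta$. In the general case, apply the bound to $(\nu,\bar\beta)$ and $(\beta,\bar\beta)$, where $\bar\beta=(\nu+\beta)/2$, and use $P^\nu\ll P^\beta$.

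**3. Proof of Theorem 1.1.** Set

$$\varepsilon(x)=\frac{\operatorname{ess\,inf}_y\lambda(x,y)}{\lambda^*},\qquad\bar\varepsilon=M\langle\varepsilon\rangle=\frac{\lambda_\diamond}{\lambda^*},\qquad\tau(e)=\frac{1-e}{1+e}.$$

After changing each $\lambda(x,\cdot)$ on a null set, we have $\varepsilon(x)\le\lambda(x,y)/\lambda^*\le1$ everywhere. If $\bar\varepsilon=1$, all the measures $K(x;\cdot)$ coincide and there is nothing to prove. Assume $\bar\varepsilon<1$.

3.1. *One step of the backward recursion.*

LEMMA 3.1. *Let $\pi$ be a probability measure and let $\underline r\le r(x)\le\overline r$ for $\pi$-a.e. $x$. Put $t=\pi\langle r\rangle$, $e=\pi\langle\varepsilon\rangle$ and*

$$r'(y)=\frac{\pi\langle\lambda(\cdot,y)r\rangle}{\pi\langle\lambda(\cdot,y)\rangle}.\tag{3.1}$$

*There are numbers $\underline r'\le t\le\overline r'$, depending measurably on the data, such that $\underline r'\le r'\le\overline r'$ wherever $r'$ is defined, and*

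$$(\overline r'-t)(t-\underline r')\le\tau(e)^2(\overline r-t)(t-\underline r).$$

PROOF. If $t$ equals $\underline r$ or $\overline r$, then $r=t$ a.e. and we take $\underline r'=\overline r'=t$. Otherwise, by an affine change, assume $\underline r=0<t<1=\overline r$. Let

$$p=\pi\langle(1-\varepsilon)r\rangle,\qquad q=\pi\langle(1-\varepsilon)(1-r)\rangle,$$

so that $p+q=1-e$, $p\le t$ and $q\le1-t$. With $l=\lambda(\cdot,y)/\lambda^*$,

$$t-p\le\pi\langle lr\rangle\le t,\qquad1-t-q\le\pi\langle l(1-r)\rangle\le1-t.$$

Since $r'(y)=\pi\langle lr\rangle/(\pi\langle lr\rangle+\pi\langle l(1-r)\rangle)$, we may take $\underline r'=(t-p)/(1-p)$ and $\overline r'=t/(1-q)$. Then

$$\frac{(\overline r'-t)(t-\underline r')}{t(1-t)}=\frac{pq}{(1-p)(1-q)}=\frac{pq}{e+pq}\le\frac{(1-e)^2}{4e+(1-e)^2}=\tau(e)^2,$$

because $pq\le(1-e)^2/4$. □

3.2. *A supermartingale.* Let $f\le2$, work under $P^\beta$, and write $\pi_n=\pi_n^\beta$ and $e_n=\pi_n\langle\varepsilon\rangle$. By the Markov property, $u_{n+1}=E(u_n\mid X_{n+1},\mathcal Y_n)$. Thus $u_n=r_n(X_n)$, where $r_0=f$ and $r_{n+1}$ is obtained from $(\pi_n,r_n)$ by (3.1).

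Starting from $\underline r_0=0$ and $\overline r_0=2$, Lemma 3.1 gives $\mathcal Y_n$-measurable bounds $\underline r_{n+1},\overline r_{n+1}$ for $r_{n+1}$. Note that $v_n=\pi_n\langle r_n\rangle$, and set

$$D_n=\sqrt{(\overline r_n-v_n)(v_n-\underline r_n)}.$$

Expanding $\pi_n\langle(\overline r_n-r_n)(r_n-\underline r_n)\rangle\ge0$ gives $\pi_n\langle(r_n-v_n)^2\rangle\le D_n^2$, which is the inequality of Bhatia and Davis [2]. By (2.1),

$$v_n\|\pi_n^\nu-\pi_n^\beta\|\le D_n.\tag{3.2}$$

The function $t\mapsto\sqrt{(\overline r_{n+1}-t)(t-\underline r_{n+1})}$ is concave and $\mathcal Y_n$-measurable, and $v_n$ is a martingale. Jensen's inequality and Lemma 3.1 therefore give

$$E(D_{n+1}\mid\mathcal Y_n)\le\tau(e_n)D_n.$$

Since $\log\tau$ is concave, $\tau(e)\le\tau(\bar\varepsilon)\exp\{-a(e-\bar\varepsilon)\}$ with $a=2/(1-\bar\varepsilon^2)$. Consequently

$$D_n\,\tau(\bar\varepsilon)^{-n}\exp\Big\{a\sum_{k<n}(e_k-\bar\varepsilon)\Big\}\tag{3.3}$$

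is a nonnegative supermartingale, and so it is bounded a.s.

3.3. *The law of large numbers.* We repeat the argument of [3], Theorem 2.2, which is not affected by feedback. By [3], Theorem 2.1, the present assumptions imply that $\sup_x\|K^n(x;\cdot)-M\|$ decays exponentially. Hence $g=\sum_{n\ge0}(K^n\varepsilon-\bar\varepsilon)$ is bounded, and

$$e_k-\bar\varepsilon=(\pi_k\langle g\rangle-\pi_{k+1}\langle g\rangle)+(\pi_{k+1}\langle g\rangle-\pi_k\langle Kg\rangle).$$

The first terms telescope, and the second are bounded martingale differences. So the sum in (3.3) is $o(n)$ a.s., and $\limsup n^{-1}\log D_n\le\log\tau(\bar\varepsilon)$.

Now (1.3) follows from (3.2), the positivity of $\lim v_n$ under $P^\nu$, and Remark 2.1. Equality is shown in Example 7.1. □

**4. Regeneration of the conditional signal.** In Sections 4–6, $\mathcal C$ denotes either the class of all schemes or the class consisting of one memoryless channel.

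An *extended model* is defined as follows. The state $X_0$ has law $M$, and an initial observation $Y_0$ is drawn from an arbitrary kernel given $X_0$. The later observations follow a scheme in $\mathcal C$, which may depend measurably on $Y_0$. In such a model $\mathcal Y_n$ includes $Y_0$. Set

$$b_n=\sup J(X_0;X_n\mid\mathcal Y_n),$$

the supremum being over all extended models. An extended model restarted at time $j$, with $Y_{[0,j]}$ as its initial observation, is again an extended model.

PROPOSITION 4.1. *Suppose that $b_n\to0$.*

(a) *For every $\beta$, $J_n^\beta\to0$ uniformly over $\mathcal C$.*

(b) *Under (1.5), there is an integer $L$ such that $J_n^\beta\le68\,\beta\langle V\rangle\,2^{-\lfloor n/L\rfloor}$ for all $\beta$, all $n$ and all schemes in $\mathcal C$.*

4.1. *The conditional law.* Write $K(x;dy)=\kappa(x,y)M(dy)$. Consider the model with the same prior and scheme in which $X_1,X_2,\dots$ are i.i.d. with law $M$. There, given $\mathcal Y_n$, the states $X_k$, $1\le k\le n$, are independent, with $\mathcal Y_k$-measurable laws $G_k$. Up to time $n$, the true model has density $\prod_k\kappa(X_{k-1},X_k)$ with respect to this one. Therefore, under $P^\beta$, the law of $X_{[0,n]}$ given $\mathcal Y_n$ is proportional to

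$$\beta(dx_0)\prod_{k=1}^n\kappa(x_{k-1},x_k)G_k(dx_k).\tag{4.1}$$

4.2. *Blocks.* Fix $\delta\in(0,1/2)$ and $\ell\ge1$, and let $L=2\ell+1$. Block $k\ge0$ begins at time $s=kL+1$, has midpoint $s'=s+\ell$, and ends at $t=s+2\ell=(k+1)L$.

Freeze $Y_{[1,s-1]}$. Let $\tilde P$ be the law of $(X_{[s,t]},Y_{[s,t]})$ when $X_s$ is drawn from $M$ and the model then runs as usual. This is an extended model with initial observation $Y_s$. Under $\tilde P$, by (J2), (J1) and the definition of $b_\ell$,

$$J(X_s;X_{s'}\mid Y_{[s,t]})\le2b_\ell,\qquad J(X_{s'};X_t\mid Y_{[s,t]})\le b_\ell.\tag{4.2}$$

Under $\tilde P$, the law of $X_{[s,t]}$ given $Y_{[s,t]}$ is proportional to

$$G_s(dx_s)\prod_{s<i\le t}\kappa(x_{i-1},x_i)G_i(dx_i).\tag{4.3}$$

Let $\zeta_i$ be its marginals. It is a Markov law and is absolutely continuous with respect to a product measure. So $(X_s,X_{s'})$ and $(X_{s'},X_t)$ have densities $a(x,w)$ and $a'(w,z)$ with respect to the products of their marginals, and $(X_s,X_t)$ has density

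$$q(x,z)=\int a(x,w)a'(w,z)\,\zeta_{s'}(dw)$$

with respect to $\zeta_s\otimes\zeta_t$. Define

$$B=\Big\{x:\int(1-a(x,w))^+\zeta_{s'}(dw)\le\delta\Big\},\qquad B'=\Big\{z:\int(1-a'(w,z))^+\zeta_{s'}(dw)\le\delta\Big\}.$$

Since $aa'\ge1-(1-a)^+-(1-a')^+$, we have $q\ge1-2\delta$ on $B\times B'$.

Using an independent uniform variable for each block, let $\eta_k\in\{0,1\}$ equal 1 with probability

$$\frac{(1-2\delta)I_B(X_s)I_{B'}(X_t)}{q(X_s,X_t)}.$$

Then $\tilde P(\eta_k=1\mid Y_{[s,t]})=(1-2\delta)\zeta_s(B)\zeta_t(B')$. Markov's inequality and (4.2) give $\tilde E\zeta_s(\mathbb S\setminus B)\le b_\ell/\delta$ and $\tilde E\zeta_t(\mathbb S\setminus B')\le b_\ell/(2\delta)$. Hence

$$\tilde P(\eta_k=0)\le\omega:=2\delta+\frac{3b_\ell}{2\delta}.$$

If $b_n\to0$, we can make $\omega$ as small as we wish, with $\ell$ as large as we wish.

Return to $P^\beta$, keeping the same definition of $\eta_k$. Let $\mathcal F_k$ be generated by $X_{[0,kL]}$, $\mathcal Y_{kL}$ and $\eta_0,\dots,\eta_{k-1}$. Given $\mathcal F_k$, the law of block $k$ has density $\kappa(X_{kL},x_s)$ with respect to $\tilde P$. In particular, all the objects above are defined $P^\beta$-a.s., and for every $R>0$,

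$$P^\beta(\eta_k=0\mid\mathcal F_k)\le R\omega+h_R(X_{kL}),\qquad h_R(x)=\int(\kappa(x,y)-R)^+M(dy).\tag{4.4}$$

Note that $0\le h_R\le1$, and that $h_R\downarrow0$ as $R\uparrow\infty$.

LEMMA 4.1. *For $j\ge1$ and $n\ge jL$,*

$$J_n^\beta\le4P^\beta\Big(\sum_{k<j}(1-\eta_k)\ge\frac j2\Big).$$

PROOF. Condition on $\mathcal Y_n$. The measure (4.1) contains (4.3) as a factor. After we integrate out the interior of block $k$, this factor becomes a constant multiple of $q(x_s,x_t)\zeta_s(dx_s)\zeta_t(dx_t)$. Restriction to $\{\eta_k=1\}$ replaces it by a constant multiple of

$$I_B(x_s)\zeta_s(dx_s)\,I_{B'}(x_t)\zeta_t(dx_t).$$

No factor now links $x_{[0,s]}$ with $x_{[t,n]}$. Thus, given $\mathcal Y_n$ and $\eta_k=1$, the state $X_n$ is independent of $(X_0,\eta_0,\dots,\eta_{k-1})$.

Let $(X',\eta')$ be a conditionally independent copy of $(X,\eta)$ given $\mathcal Y_n$. Let $k^*$ be the first $k<j$ with $\eta_k=\eta_k'=1$, and put $k^*=\infty$ if there is none. Given $\mathcal Y_n$, $X_0$, $X_0'$ and $k^*=k<j$, the states $X_n$ and $X_n'$ have the same law. By convexity of the norm,

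$$J_n^\beta\le E\|P(X_n\in\cdot\mid X_0,\mathcal Y_n)-P(X_n'\in\cdot\mid X_0',\mathcal Y_n)\|\le2P(k^*=\infty).$$

If $k^*=\infty$, one of the sequences $(\eta_k)_{k<j}$, $(\eta'_k)_{k<j}$ has at least $j/2$ zeros. The two sequences have the same law, and the lemma follows. □

4.3. *Proof of Proposition* 4.1. Lemma 4.1 with $j=1$ and (4.4) give $J_n^\beta\le4(R\omega+\beta\langle h_R\rangle)$ for $n\ge L$. Choose first $R$, and then $\delta$ and $\ell$. This proves (a).

For (b), choose $R$ and $\alpha\in(0,1]$ so that $g=15h_R+\alpha V$ satisfies $M\langle g\rangle\le1/32$. Then choose $\delta$ and $\ell$ so that

$$15R\omega\le\tfrac12,\qquad256\,C_0\rho_0^L\le\alpha.$$

Since $g\le16V$, (1.5) gives $16K^Lg\le\frac12+\alpha V$. With $x=X_{kL}$, (4.4) now yields

$$\begin{aligned}E^\beta\big(16^{1-\eta_k}(1+g(X_{(k+1)L}))\mid\mathcal F_k\big)&\le1+15(R\omega+h_R(x))+16K^Lg(x)\\&\le2+g(x)\le2(1+g(x)).\end{aligned}$$

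By iteration,

$$E^\beta16^{\sum_{k<j}(1-\eta_k)}\le2^j(1+\beta\langle g\rangle)\le17\cdot2^j\beta\langle V\rangle.$$

By Markov's inequality, the probability in Lemma 4.1 is at most $17\beta\langle V\rangle2^{-j}$. Take $j=\lfloor n/L\rfloor$; the case $j=0$ is trivial. □

**5. Twins and separating sequences.**

5.1. *Two consequences of the transition density.* The map $x\mapsto\kappa(x,\cdot)$ is Borel from $\mathbb S$ into the separable space $L^1(M)$. We use this in two ways.

First, there are finite-valued Borel maps $\phi$ on $\mathbb S$ and probability measures $K_i$ for which the error

$$d_\phi(x)=\|K(x;\cdot)-K_{\phi(x)}\|$$

has arbitrarily small mean $M\langle d_\phi\rangle$.

Second, $\mathbb S$ has a Polish topology, with the same Borel sets, in which this map is continuous ([8], Theorems 13.1 and 13.11). We use that topology from now on. By Skorokhod's representation, for finite measures,

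$$\mu_j\to\mu\text{ weakly}\quad\Longrightarrow\quad\|\mu_jK-\mu K\|\to0.\tag{5.1}$$

5.2. *Twins.* For priors $\mu,\nu$ and a scheme $\sigma$, set

$$\Psi_n(\mu,\nu;\sigma)=\|P^\mu-P^\nu\|_{\mathcal Y_n}+\big(2-\|P^\mu-P^\nu\|_{X_n,\mathcal Y_n}\big),\qquad n\ge1,$$

where the subscripts indicate the $\sigma$-algebra to which the measures are restricted. Both terms are nonnegative. Both are nondecreasing in $n$, since $(X_{n+1},Y_{[1,n+1]})$ is obtained from $(X_n,Y_{[1,n]})$ by a kernel that does not depend on the prior. The priors are twins exactly when $\Psi_n=0$ for all $n$.

The vector $(X_{n+1},Y_{[1,n+1]})$ is also obtained by such a kernel from $(X_{n+1},Y_{[1,n]})$. Therefore

$$\|P^\mu-P^\nu\|_{X_{n+1},\mathcal Y_n}\ge2-\Psi_{n+1}.\tag{5.2}$$

In particular, twins satisfy $\pi_n^\mu K\perp\pi_n^\nu K$ a.s. for every $n\ge0$.

LEMMA 5.1. *If a scheme has twins, its filter is not stable.*

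PROOF. Let $\mu,\nu$ be twins and $\beta=(\mu+\nu)/2$. The two observation laws agree, so $\pi_n^\beta=(\pi_n^\mu+\pi_n^\nu)/2$. Choose $\phi$ with $M\langle d_\phi\rangle<1$. Then

$$2=E\|\pi_n^\mu K-\pi_n^\nu K\|\le\sum_iE|\pi_n^\mu(\phi=i)-\pi_n^\nu(\phi=i)|+(\mu+\nu)K^n\langle d_\phi\rangle.$$

The last term tends to $2M\langle d_\phi\rangle<2$. So the finite sum does not tend to zero, and (1.1) fails for the pair $\mu\ll\beta$. □

LEMMA 5.2. *If $(\mu_n,\nu_n)$ is a separating sequence, then $\mu_0,\nu_0$ are twins for some scheme.*

PROOF. Encode pairs of probability measures by real numbers $y$, through a Borel isomorphism, and write $(\mu_y,\nu_y)$ for the pair with code $y$. Fix the first $n-1$ codes of the sequence, and let $\theta(dy)$ be the conditional law of the $n$th. Put $p=\mu_{n-1}K$ and $q=\nu_{n-1}K$. By (1.4), $\int\mu_y\theta(dy)=p$ and $\int\nu_y\theta(dy)=q$. Define $\Gamma_n$, measurably in the earlier codes, by the disintegration

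$$\theta(dy)(\mu_y+\nu_y)(dx)=(p+q)(dx)\,\Gamma_n(x;dy).$$

There is a set $D$ with $p(D)=1$ and $q(D)=0$. Then $\mu_y(D)=1$ and $\nu_y(D)=0$ for $\theta$-a.e. $y$. Restricting the last identity to $D$ and to its complement, we obtain

$$p(dx)\Gamma_n(x;dy)=\theta(dy)\mu_y(dx),\qquad q(dx)\Gamma_n(x;dy)=\theta(dy)\nu_y(dx).$$

By induction, under both $P^{\mu_0}$ and $P^{\nu_0}$ the observations are distributed as the codes of the separating sequence. The two filters are $\mu_{Y_n}$ and $\nu_{Y_n}$, which are singular. □

5.3. *Construction of twins.*

PROPOSITION 5.1. *Suppose that $b_n\not\to0$. If $\mathcal C$ consists of one memoryless channel, this channel has twins. If $\mathcal C$ is the class of all schemes, $K$ has a separating sequence.*

PROOF. *Step* 1: *reduction to one event.* In any extended model, (J2) and (J1) give

$$J(X_0;X_n\mid\phi(X_0),\mathcal Y_n)\le2J(X_0;X_1\mid\phi(X_0),Y_0)\le4M\langle d_\phi\rangle.$$

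By (J3), $J(\phi(X_0);X_n\mid\mathcal Y_n)\ge J(X_0;X_n\mid\mathcal Y_n)-4M\langle d_\phi\rangle$. Fix $\phi$ with $4M\langle d_\phi\rangle<\limsup b_n$. As $\phi$ takes finitely many values, there is $c>0$ with the following property. For arbitrarily large $n$, there are an extended model and an event $H=\{\phi(X_0)=i\}$ such that $E|u_n-v_n|\ge c$, where now

$$u_k=P(H\mid X_k,\mathcal Y_k),\qquad v_k=P(H\mid\mathcal Y_k).$$

*Step* 2: *a long interval on which little changes.* For $k\le k'$, the Markov property gives $u_k=P(H\mid X_{[k,k']},\mathcal Y_{k'})$. Hence

$$E(u_k\mid X_{k'},\mathcal Y_{k'})=u_{k'},\qquad E(u_k\mid\mathcal Y_{k'})=v_{k'}.\tag{5.3}$$

It follows that $\Delta_k=E(u_k-v_k)^2=Eu_k^2-Ev_k^2$ satisfies

$$\Delta_k-\Delta_{k'}=E(u_k-u_{k'})^2+E(v_{k'}-v_k)^2.$$

Given an integer $T\ge1$, take a model from Step 1 with $n\ge T^3$. The sequence $\Delta_k$, $k\le n$, is nonincreasing and lies in $[c^2,1]$. So there is $j\le n-T$ with $\Delta_j-\Delta_{j+T}\le T^{-2}$. For this $j$,

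$$E|u_j-u_{j+T}|\le\frac1T,\qquad E|v_{j+T}-v_j|\le\frac1T,\qquad E|u_j-v_j|\ge c^2.\tag{5.4}$$

*Step* 3: *approximate twins.* Let $\pi_j=P(X_j\in\cdot\mid\mathcal Y_j)$, and write $u_j-v_j=w(X_j)$ with a $\mathcal Y_j$-measurable function $w$. Since $\pi_j\langle w\rangle=0$, we may set

$$Z=\pi_j\langle w^+\rangle=\pi_j\langle w^-\rangle.$$

By (5.4), $EZ\ge c^2/2$. On $\{Z>0\}$ define the probability measures $\mu=w^+\pi_j/Z$ and $\nu=w^-\pi_j/Z$. Let $\sigma\in\mathcal C$ be the scheme used after time $j$, with $Y_{[0,j]}$ frozen.

The signed measure $Z(P^\mu-P^\nu)$ has density $u_j-v_j$ with respect to the conditional law, given $\mathcal Y_j$, of the model from time $j$ on. By (5.3), its two restrictions in the definition of $\Psi_T$ have densities $v_{j+T}-v_j$ and $u_{j+T}-v_j$. Hence, by (5.4),

$$E[Z\Psi_T(\mu,\nu;\sigma)]=E|v_{j+T}-v_j|+E|u_j-v_j|-E|u_{j+T}-v_j|\le\frac2T.$$

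Choose increasing compact sets $S_i$, $i\ge1$, with $M(\mathbb S\setminus S_i)\le2^{-i}$, and put $F=\sum_iI_{\mathbb S\setminus S_i}$. Since $Z(\mu+\nu)\le\pi_j$ and $E\pi_j=M$, we have $E[Z(\mu+\nu)\langle F\rangle]\le1$. Consequently some outcome with $Z>0$ gives nonrandom $\mu^T,\nu^T$ and $\sigma^T\in\mathcal C$ with

$$T\,\Psi_T(\mu^T,\nu^T;\sigma^T)+(\mu^T+\nu^T)\langle F\rangle\le6/c^2.$$

The families $(\mu^T)$ and $(\nu^T)$ are therefore tight. Along a subsequence they converge weakly, to limits which we now denote by $\mu$ and $\nu$. The law of $(X_T,Y_{[1,T]})$ is the image of the law of $X_1$ under a Markov kernel. So (5.1) shows that

$$\Psi_T(\mu,\nu;\sigma^T)\to0\tag{5.5}$$

along this subsequence.

If $\mathcal C$ consists of one channel, monotonicity and (5.5) give $\Psi_n=0$ for all $n$. Thus $\mu,\nu$ are twins.

*Step* 4: *the class of all schemes.* Let a fair coin $\xi\in\{0,1\}$ select the prior $\mu$ or $\nu$, and run the scheme $\sigma^T$. Define

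$$\mu_n^T=2P(X_n\in\cdot,\ \xi=0\mid\mathcal Y_n),\qquad\nu_n^T=2P(X_n\in\cdot,\ \xi=1\mid\mathcal Y_n).$$

These random measures start from $(\mu,\nu)$, their masses add up to 2, and

$$E(\mu_{n+1}^T\mid\mathcal Y_n)=\mu_n^TK,\qquad E(\nu_{n+1}^T\mid\mathcal Y_n)=\nu_n^TK.\tag{5.6}$$

For fixed $n$, (5.5) and (5.2) give

$$\begin{aligned}E|\mu_n^T(\mathbb S)-\nu_n^T(\mathbb S)|&=\|P^\mu-P^\nu\|_{\mathcal Y_n}\to0,\\E\|\mu_n^TK-\nu_n^TK\|&=\|P^\mu-P^\nu\|_{X_{n+1},\mathcal Y_n}\to2.\end{aligned}\tag{5.7}$$

The mean measures $\mu K^n$ and $\nu K^n$ do not depend on $T$, so the laws of the sequences $(\mu_n^T,\nu_n^T)_{n\ge0}$ are tight. Let $(\mu_n,\nu_n)$ be a limit in distribution along a further subsequence.

By (5.1), the expressions under the expectations in (5.7) are bounded continuous functionals. So $\mu_n,\nu_n$ are probability measures and $\mu_nK\perp\nu_nK$ a.s. Test (5.6) against bounded continuous functions on $\mathbb S$ and bounded continuous functionals of the terms up to time $n$. By (5.1) again, these identities pass to the limit. This gives (1.4). □

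**6. Proofs of Theorems 1.2–1.4 and of the corollaries.**

6.1. *Theorems* 1.2 *and* 1.3. Take $\mathcal C$ to be the class of all schemes or the given channel, respectively. Condition (i) implies (ii) by Lemma 5.1, together with Lemma 5.2 in the case of Theorem 1.2. Condition (ii) implies $b_n\to0$ by Proposition 5.1. Then Proposition 4.1(a) and (2.2) give (iii), which clearly implies (i). □

REMARK 6.1. If $\mu,\nu$ are twins for a memoryless channel, so are $\pi_1^\mu,\pi_1^\nu$ for almost every $Y_1$. When the channel has a density, these measures are absolutely continuous with respect to $\psi$. In that case, which is the setting of [3], it is enough to require (1.1) for priors with densities.

6.2. *Theorem* 1.4. As just shown, $b_n\to0$. Proposition 4.1(b) and (2.2) give (1.6), with $C=136$ and $\rho=2^{-1/L}$. Markov's inequality and the Borel–Cantelli lemma give (1.7) for $\nu\le2\beta$. Remark 2.1 completes the proof. □

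6.3. *Corollary* 1.1. Suppose that $(\mu_n,\nu_n)$ is a separating sequence. Since $\mu_nK\perp\nu_nK$, we have $K(x;\cdot)\perp K(x';\cdot)$ for $\mu_n\otimes\nu_n$-a.e. $(x,x')$. By (1.8), $\mu_n(A)\nu_n(A')=0$, and so $\mu_n(A)+\nu_n(A')\le1$. Taking expectations,

$$\mu_0K^n(A)+\nu_0K^n(A')\le1.$$

In the limit $M(A)+M(A')\le1$, a contradiction. Theorems 1.2 and 1.4 now apply. □

6.4. *Corollary* 1.2. By Theorems 1.3 and 1.4, it suffices to exclude twins $\mu,\nu$. If $\gamma>0$, the law of $(X_n,Y_{[1,n]})$ under $P^\mu$ is equivalent to $\mu K^n\otimes\theta^{\otimes n}$. Twins would then satisfy $\mu K^n\perp\nu K^n$ for all $n$, contrary to ergodicity. In the second case, twins would give distinct laws $\mu K\perp\nu K$ of $X_1$ with the same law of the observations. □

**7. Discussion and counterexamples.** The first two examples show that the constants in (1.3) and (1.8) cannot be improved.

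EXAMPLE 7.1. For $0<e<1$, take two states, the counting measure $\psi$, constant observations, and the transition matrix

$$\frac1{1+e}\begin{pmatrix}1&e\\e&1\end{pmatrix}.$$

Then $\lambda_\diamond/\lambda^*=e$ and $\|\pi_n^\nu-\pi_n^\beta\|=\tau(e)^n\|\nu-\beta\|$. So equality holds in (1.3) whenever $\nu\ne\beta$.

EXAMPLE 7.2. In Kaijser's example ([7]; see also [3], Section 5), the signal on $\mathbb Z/4\mathbb Z$ stays in place or moves one step forward, each with probability $1/2$. Its parity is observed. The priors $\delta_1,\delta_3$ are twins, so the filter is not stable. The sets $A=A'=\{1,2\}$ satisfy the overlap requirement in (1.8), with $M(A)+M(A')=1$. Hence the strict inequality is needed.

The last example shows that feedback cannot be omitted from condition (i) of Theorem 1.2.

EXAMPLE 7.3. Let $U_n$ be independent and uniform among the six two-element subsets of $\{1,2,3,4\}$. Given the past and $U_n$, let $W_n$ be uniform on $U_{n-1}$. The chain $X_n=(U_n,W_n)$ has the uniform invariant law on 24 states, and $K^2(x;\cdot)=M$.

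Let $U_n'$ be the complement of $U_n$, let $W_n'$ be chosen uniformly from $U_{n-1}'$, and put $X_n'=(U_n',W_n')$. With a fixed initial pair, $(\delta_{X_n},\delta_{X_n'})$ is a separating sequence. So some scheme has an unstable filter.

Nevertheless, the filter is stable for every memoryless channel. Any two states have a common predecessor, so the time-reversed chain satisfies (1.8) with $A=A'=\mathbb S$. By Section 6.3 and Proposition 5.1, its coefficients $b_n$ tend to zero. For a memoryless channel, the quantity $J(X_1;X_n\mid\mathcal Y_n)$ under $P^M$ is unchanged by time reversal, so it tends to zero as well. Applying (2.2) with $X_1$ in place of $X_0$, we get $E^\mu\|\pi_n^\mu-\pi_n^M\|\to0$ for every prior $\mu$. This excludes twins.

Thus, for memoryless channels, the absence of a separating sequence is sufficient for stability but not necessary. The exact criterion there is Theorem 1.3, which involves the channel. We have not found a condition on $K$ alone that characterizes stability for all memoryless channels. Also, unlike (1.3), the rate in Theorem 1.4 is not explicit, because the convergence $b_n\to0$ is obtained by compactness.

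## REFERENCES

[1] ATAR, R. and ZEITOUNI, O. (1997). Exponential stability for nonlinear filtering. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 697–725.

[2] BHATIA, R. and DAVIS, C. (2000). A better bound on the variance. *Amer. Math. Monthly* **107** 353–357.

[3] CHIGANSKY, P. and LIPTSER, R. (2004). Stability of nonlinear filters in nonmixing case. *Ann. Appl. Probab.* **14** 2038–2056.

[4] CHIGANSKY, P. and VAN HANDEL, R. (2010). A complete solution to Blackwell's unique ergodicity problem for hidden Markov chains. *Ann. Appl. Probab.* **20** 2318–2345.

[5] DEL MORAL, P. and GUIONNET, A. (2001). On the stability of interacting processes with applications to filtering and genetic algorithms. *Ann. Inst. H. Poincaré Probab. Statist.* **37** 155–194.

[6] DOUC, R., FORT, G., MOULINES, E. and PRIOURET, P. (2009). Forgetting the initial distribution for hidden Markov models. *Stochastic Process. Appl.* **119** 1235–1256.

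[7] KAIJSER, T. (1975). A limit theorem for partially observed Markov chains. *Ann. Probab.* **3** 677–696.

[8] KECHRIS, A. S. (1995). *Classical Descriptive Set Theory*. Springer, New York.

[9] KLEPTSYNA, M. L. and VERETENNIKOV, A. YU. (2008). On discrete time ergodic filters with wrong initial data. *Probab. Theory Related Fields* **141** 411–444.

[10] KOCHMAN, F. and REEDS, J. (2006). A simple proof of Kaijser's unique ergodicity result for hidden Markov $\alpha$-chains. *Ann. Appl. Probab.* **16** 1805–1815.

[11] LEMBER, J. and SOVA, J. (2021). Exponential forgetting of smoothing distributions for pairwise Markov models. arXiv:2103.05474.

[12] MCDONALD, C. and YÜKSEL, S. (2020). Exponential filter stability via Dobrushin's coefficient. *Electron. Commun. Probab.* **25**. arXiv:1910.08463.

[13] MEHTA, P. G. (2026). Duality theory for filter stability in hidden Markov models. arXiv:2610.15085.

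[14] NUMMELIN, E. (1984). *General Irreducible Markov Chains and Non-Negative Operators*. Cambridge Univ. Press.

[15] ROBERTS, G. O. and ROSENTHAL, J. S. (1997). Geometric ergodicity and hybrid Markov chains. *Electron. Comm. Probab.* **2** 13–25.

[16] TONG, X. T. and VAN HANDEL, R. (2014). Conditional ergodicity in infinite dimension. *Ann. Probab.* **42**. arXiv:1208.3182.

[17] VAN HANDEL, R. (2008). Discrete time nonlinear filters with informative observations are stable. *Electron. Comm. Probab.* **13** 562–575.

[18] VAN HANDEL, R. (2009). Observability and nonlinear filtering. *Probab. Theory Related Fields* **145** 35–74.

[19] VAN HANDEL, R. (2009). The stability of conditional Markov processes and Markov chains in random environments. *Ann. Probab.* **37** 1876–1925.
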